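\documentclass[12pt]{article}
\title{A complete one-cocycle for closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}
\maketitle

\begin{abstract}
We construct a polynomial valued one-cocycle on the space of closed braids which are knots in the solid torus, and we prove that it is complete: a loop of closed braids is contractible if and only if the cocycle vanishes on it. It can be computed in time polynomial in the number of strands and in the word lengths, and its Taylor coefficients are of finite type.

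It follows that finite type classes give the whole rational cohomology of every component of this space. This is the statement, in all degrees and for one component at a time, of Vassiliev's approximation problem for closed braids. The same holds for closed braids with several components if the strands are numbered. As applications, we obtain a weighted count of triple crossings which vanishes on Fiedler's rotation loop exactly for torus knots, and we bound the entropy and the volume of a braid from below and from above by the value of our cocycle on this loop.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_n$ be the space of those closed $n$-braids in the solid torus which are knots. Its components $M(\hat\beta)$ correspond to conjugacy classes in the braid group $B_n$. Each of them contains two natural loops: $rot$, which turns the solid torus about its core, and $hat$, which slides it along its core.

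Fiedler \cite{F} has constructed polynomial valued one-cocycles on $M_n$ and has evaluated them on $rot$. A non-zero value proves that the braid is not periodic, and he has given examples where this happens. His paper leaves open how much of $M_n$ such cocycles can see, and in particular whether they recognize every non-periodic braid. He also asks what one-cocycle polynomials can say about the entropy of a braid and the simplicial volume of its mapping torus.

The first question is a case of Vassiliev's problem \cite{V}: do the classes of finite type approximate all the cohomology of a space of knots? Finite type invariants separate non-closed braids \cite{Ko}, \cite{BN}. For long knots, the homotopy types of the components are known \cite{H}, \cite{Bu2}, and explicit one-cocycles of low order have been evaluated on the natural loops (see \cite{Z} and the references there). We do not know of an earlier completeness theorem in positive degree, for long knots or for closed braids.

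{\em Our main result (Theorems \ref{complete} and \ref{cohomology}) is an explicit one-cocycle $C$ on $M_n$, computable in polynomial time, which is injective on the fundamental group of every component. Its Taylor coefficients are of finite type, and they generate the rational cohomology ring of every component.}\vspace{0.3cm}

For a braid with $\ell$ crossings the coefficients of order $O(n^4\ell)$ are enough, while no order independent of $\ell$ is enough (Proposition \ref{unbounded}). Theorem \ref{links} extends the statement on cohomology to numbered closed braids with any number of components. Theorem \ref{triple} turns $C$ into a weighted count of Reidemeister III moves, whose value on $rot$ vanishes exactly for periodic braids. Finally, Theorem \ref{geometry} gives an answer to Fiedler's second question for our cocycle. From $C(rot)$ one reads off a Mahler measure $\mu(\beta)$ and two slopes $w_\pm(\beta)$, and these satisfy
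\[
c_n\,\mu(\beta)\ \le\ \vol(\beta)\ \le\ 3\pi(n-1)\,h(\beta)\ \le\ c_n'\,\big(w_+(\beta)-w_-(\beta)\big).
\]

Here is the idea of the construction. A loop at $\hat\beta$ is a braid $\gamma$ which commutes with $\beta$. For a representation $\rho$ depending on parameters, the one-forms
\[
\tr\big(\rho(\beta)^k\, d\rho(\gamma)\,\rho(\gamma)^{-1}\big)
\]
are cocycles. This is the usual trace map from Hochschild homology to differential forms \cite{Lo}, combined with Burghelea's description of the Hochschild homology of a group ring \cite{Bg}. These forms record how the eigenvalues of $\rho(\gamma)$ move with the parameters. The Lawrence--Krammer representation is faithful (Bigelow \cite{Bi}, Krammer \cite{Kr}) and unitary (Budney \cite{Bu}), and therefore some eigenvalue of every non-trivial braid does move. Different eigenvalues could still cancel in the trace. We prevent this by applying the construction to polynomially many sub-braids, which isolate the pieces of the Nielsen--Thurston decomposition.

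Let us also say what is not proved here. Our completeness concerns loops and higher cycles. In degree zero we only show that $C(rot)$ determines a closed braid up to finitely many possibilities. The weights in Theorem \ref{triple} are not shown to be Gauss diagram formulas. We do not settle whether finite type invariants detect the orientation of knots in $S^3$; see \cite{Ku} for recent work on that problem.

\section{Basic notions}

We denote by $P_n\subset B_n$ the pure braid group, by $\Delta^2$ the full twist and by $Z(\beta)$ the centralizer of $\beta$ in $B_n$. Throughout, $n\ge2$.

\subsection{The space of closed braids and its loops}

A closed $n$-braid in $V=S^1\times D^2$ is a free loop in the space of $n$-element subsets of the open disc, which is a $K(B_n,1)$. Hence $M_n$ is homotopy equivalent to the classifying space of the following groupoid. Its objects are the braids $\beta$ whose permutation is an $n$-cycle. Each $\gamma\in B_n$ gives an arrow $(\beta,\gamma)$ from $\beta$ to $\gamma^{-1}\beta\gamma$.

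Concretely, we fix a meridian disc $D_0$ and we cut all closed braids along it. During a generic path in $M_n$, crossings pass through $D_0$ one at a time. They spell the word $\gamma$. In particular $M(\hat\beta)$ is a $K(Z(\beta),1)$, and with suitable orientations
\[
rot=(\beta,\Delta^2),\qquad hat=(\beta,\beta).
\]

A $k$-cochain is a function $f(\beta,\gamma_1,\dots,\gamma_k)$. A one-cocycle is a function with
\begin{equation}\label{cocycle}
f(\beta,\gamma\gamma')=f(\beta,\gamma)+f(\gamma^{-1}\beta\gamma,\gamma').
\end{equation}
Its value on a path is thus a sum over the passages of crossings through $D_0$. The cup product of a $k$-cochain $f$ and an $l$-cochain $f'$ is
\[
f(\beta,\gamma_1,\dots,\gamma_k)\,f'(g^{-1}\beta g,\gamma_{k+1},\dots,\gamma_{k+l}),\qquad g=\gamma_1\cdots\gamma_k .
\]

We will also use the space $\tilde M_n$ of {\em numbered} closed braids. These have any number of components, and their $n$ points in $D_0$ are numbered. In the corresponding groupoid $\beta\in B_n$ is arbitrary and $\gamma\in P_n$. The component $\tilde M(\hat\beta)$ is a $K(Z(\beta)\cap P_n,1)$.

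For $S\subset\{1,\dots,n\}$, let $\gamma_S\in B_{|S|}$ be the braid formed by the strands of $\gamma$ which start in $S$. If these strands end in $\gamma(S)$, then
\begin{equation}\label{sub}
(\gamma\gamma')_S=\gamma_S\,\gamma'_{\gamma(S)} .
\end{equation}

\subsection{Cocycles of finite type}

A {\em cube} is a tuple of braid words in which some letters are of the form $\sigma_i^{\pm\epsilon_j}$, where $\epsilon_1,\dots,\epsilon_r$ are variables with values in $\{1,-1\}$. A variable may occur several times. The permutations of the words do not depend on the variables.

\begin{definition}
A rational valued cochain is {\em of order at most $d$} if on each cube it is given by a polynomial of degree at most $d$ in the $\epsilon_j$. A cohomology class is {\em of finite type} if it is represented by a cocycle of finite order.
\end{definition}

Identifying variables does not raise the degree. It is therefore enough to test cubes in which each variable occurs once, and then the definition is Vassiliev's condition: the alternating sum over the resolutions of $d+1$ double points vanishes. In degree zero we get the usual finite type invariants of closed braids. In degree one, the condition implies that the alternating sum over the resolutions of a loop of singular closed braids with more than $d$ double points is zero.

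Taking products, taking inverses and deleting strands all transform cubes into cubes. In particular, the order of a cup product is at most the sum of the orders. So the classes of finite type form a ring.

\subsection{Centralizers}

We use the Nielsen--Thurston theory of braids in the form given by Gonz\'alez-Meneses and Wiest \cite{GW}.

Let $\mathcal R$ be the canonical reduction system of $\beta\in B_n$. It is preserved by $Z(\beta)$. It cuts the punctured disc into {\em pieces}. A piece $v$ is a disc with $m_v\ge2$ holes, where a hole is either a puncture or a disc bounded by a curve of $\mathcal R$. A {\em transversal} $S_v$ consists of one puncture from each hole of $v$.

The braid $\beta$ permutes the pieces. Its first return to $v$, with the holes collapsed to points, is a braid $\beta_v\in B_{m_v}$, which is defined up to full twists. Each $\beta_v$ is periodic or pseudo-Anosov. We put $Z_v=Z(\beta_v)\cap P_{m_v}$.

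\begin{lemma}\label{product}
Let $v$ run through one piece from each $\beta$-orbit of pieces. Then $\gamma\mapsto(\gamma_{S_v})_v$ is an isomorphism
\[
Z(\beta)\cap P_n\ \longrightarrow\ \prod_v Z_v .
\]
\end{lemma}

{\em Proof.} Let $P_{\mathcal R}$ be the group of pure braids which preserve $\mathcal R$. A curve of $\mathcal R$ is determined by the punctures which it encloses, so $P_{\mathcal R}$ preserves each curve and each piece. For $\gamma\in P_{\mathcal R}$, the braid $\gamma_{S_v}$ describes the motion of the holes of $v$, and it does not depend on the transversal.

Consider the map from $P_{\mathcal R}$ to the product of the groups $P_{m_v}$ over {\em all} pieces. It is onto, by cabling. An element of its kernel is trivial on each piece up to boundary twists. Hence it is a product of powers of the Dehn twists along $\mathcal R$ and $\partial D^2$. Its sub-braid on $S_v$ is a power of the full twist, and the exponent is the sum of the exponents of all twists whose curves enclose $v$. Going inwards from $\partial D^2$, we see that all exponents vanish. So this map is an isomorphism.

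Conjugation by $\beta$ permutes the factors in the same way as $\beta$ permutes the pieces. Its first return to the factor $P_{m_v}$ is the conjugation by $\beta_v$. The group $Z(\beta)\cap P_n$ is the fixed subgroup of this automorphism. $\Box$\vspace{0.3cm}

The factors $Z_v$ are known (\cite{GW}, and \cite{BDM} for the periodic case).

\begin{itemize}
\item[(A)] If $\beta_v$ is pseudo-Anosov, then $Z(\beta_v)\cong\Z^2$, and $\langle\beta_v,\Delta^2\rangle$ has finite index in it.

\item[(B)] If $\beta_v$ is periodic, then up to conjugation it is a rotation of the disc, of some order $r$, and its centralizer is the group of braids which are symmetric under this rotation. For $r=1$ we get $Z_v=P_{m_v}$. For $r>1$ the group $Z_v$ is the fundamental group of the space
\[
\{(z_1,\dots,z_k)\in(\mathbb C^*)^k:\ z_i^r\ne z_j^r \text{ for } i\neq j\}
\]
of numbered symmetric configurations, where $k$ is the number of free orbits of punctures.
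\end{itemize}

If in (B) the braid $\beta_v$ permutes its strands in a single cycle, then $k=1$ and $Z_v=\langle\Delta^2\rangle$.

If $\alpha=\beta^e$ is pure and $e>0$, then $\alpha_{S_v}$ is a positive power of $\beta_v$ times a power of $\Delta^2$. So in case (A), and in case (B) with a single cycle, we have:

\begin{itemize}
\item[$(*)$] Each element of $Z_v$ commutes with $\alpha_{S_v}$ and has a positive power in $\langle\alpha_{S_v},\Delta^2\rangle$.
\end{itemize}

\subsection{The Lawrence--Krammer representation}

Let $R=\Z[q^{\pm1},t^{\pm1}]$, let $\mathfrak m=(q-1,t-1)\subset R$, and let $K$ be an algebraic closure of $\Q(q,t)$. For $m\ge2$ we put $N=m(m-1)/2$. We use Krammer's form \cite{Kr} of the representation $\rho:B_m\to GL_N(R)$. On the basis $x_{ij}$, $1\le i<j\le m$, the generator $\sigma_k$ acts by
\[
\begin{array}{lcll}
x_{k,k+1}&\mapsto& tq^2x_{k,k+1},&\\
x_{ik}&\mapsto&(1-q)x_{ik}+qx_{i,k+1},& i<k,\\
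x_{i,k+1}&\mapsto& x_{ik}+tq^{k-i+1}(q-1)x_{k,k+1},& i<k,\\
x_{kj}&\mapsto& tq(q-1)x_{k,k+1}+qx_{k+1,j},& k+1<j,\\
x_{k+1,j}&\mapsto& x_{kj}+(1-q)x_{k+1,j},& k+1<j,\\
x_{ij}&\mapsto& x_{ij}+tq^{k-i}(q-1)^2x_{k,k+1},& i<k<k+1<j,
\end{array}
\]
and it fixes the other basis vectors. We need four facts.

\begin{itemize}
\item[(L1)] For $q=t=1$ we get the permutation representation on pairs. The exponents in the entries of $\rho(\sigma_k^{\pm1})$ are $O(m)$. The full twist acts as the scalar $\kappa=q^{2m}t^2$.

\item[(L2)] The representation $\rho$ is faithful \cite{Bi}, \cite{Kr}.

\item[(L3)] For suitable algebraically independent complex values of $q$ and $t$, the image of $\rho$ preserves a definite Hermitian form \cite{Bu}. Consequently, every $\rho(\gamma)$ is diagonalizable over $K$.

\item[(L4)] The least and the greatest exponent of $t$ in $\rho(\gamma)$ are the Garside infimum $\inf\gamma$ and the Garside supremum $\sup\gamma$ \cite[Section 6]{Kr}.
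\end{itemize}

\section{The one-cocycle polynomial}

\subsection{The construction}

Let $u,x,y,z$ be new variables, and let
\[
\partial=q\frac{\partial}{\partial q}+u\,t\frac{\partial}{\partial t}.
\]
For $\alpha,\gamma\in B_m$ we put
\[
c(\alpha,\gamma)=\sum_{k=0}^{N}x^k\,\tr\big(\rho(\alpha)^k\;\partial\rho(\gamma)\;\rho(\gamma)^{-1}\big).
\]
Let the permutation $\pi$ of $\beta\in B_n$ be an $n$-cycle. If $am$ divides $n$ and $1\le s\le n$, then the set
\[
S(a,m,s)=\{s,\ \pi^a(s),\ \dots,\ \pi^{(m-1)a}(s)\}
\]
has $m$ elements.

\begin{definition}
The {\em one-cocycle polynomial} is
\[
C(\beta,\gamma)=\sum_{\substack{a\ge1,\ m\ge2\\ am\mid n}}\ \sum_{s=1}^n y^az^m\;
c\big((\beta^n)_{S(a,m,s)},\ \gamma_{S(a,m,s)}\big)\ \in R[u,x,y,z].
\]
Its {\em Taylor coefficients of degree $j$} are obtained by expanding it in $q-1$, $t-1$, $u,x,y,z$ and taking the coefficients of those monomials which have total degree $j$ in $q-1$ and $t-1$.
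\end{definition}

\begin{proposition}\label{basic}
The cochain $C$ is a one-cocycle on $M_n$. It can be computed in time polynomial in $n$ and in the lengths of the words $\beta$ and $\gamma$. Its Taylor coefficients of degree $j$ are integer valued one-cocycles of order at most $j+1$.
\end{proposition}

{\em Proof.} For invertible matrices $G$ and $H$ we have
\[
\partial(GH)\,(GH)^{-1}=\partial G\,G^{-1}+G\,(\partial H\,H^{-1})\,G^{-1}.
\]
We multiply by $\rho(\alpha)^k$ and take the trace. This shows that $c$ satisfies (\ref{cocycle}).

Now let $\beta'=\gamma^{-1}\beta\gamma$. If $S$ is the set $S(a,m,s)$ for $\beta$, then $\gamma(S)$ is the set $S(a,m,\gamma(s))$ for $\beta'$. Since $\beta^n$ is pure, (\ref{sub}) gives
\begin{equation}\label{transport}
(\beta'^{\,n})_{\gamma(S)}=\gamma_S^{-1}\,(\beta^n)_S\,\gamma_S .
\end{equation}
The identity (\ref{cocycle}) for $C$ follows from (\ref{sub}), (\ref{transport}) and the identity for $c$, by summation over $s$.

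The polynomial $C$ is a sum of polynomially many traces. Each one involves a product of polynomially many matrices $\rho(\sigma_k^{\pm1})$ of size at most $n^2$. The entries of these products are Laurent polynomials in two variables, and their exponents and the bit lengths of their coefficients are polynomially bounded. This proves the second claim.

By (L1), $\rho(\sigma_k^{\epsilon})=U+\epsilon W$, where the entries of $W$ lie in $\mathfrak m\otimes\Q$. On a cube, the sets $S(a,m,s)$ are constant. Hence each entry of $\rho((\beta^n)_S)$ and of $\rho(\gamma_S)^{\pm1}$ is a polynomial in the $\epsilon$'s, whose terms of degree $i$ have coefficients in $\mathfrak m^i\otimes\Q$. This property is preserved by products. The operator $\partial$ is applied once, and it lowers the power of $\mathfrak m$ by at most one. So the terms of degree $i$ in the $\epsilon$'s contribute only to Taylor coefficients of degree at least $i-1$. $\Box$

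\subsection{Completeness}

The following lemma treats a single piece.

\begin{lemma}\label{key}
Let $\alpha,\gamma\in B_m$ commute, and assume that a positive power of $\gamma$ lies in $\langle\alpha,\Delta^2\rangle$. If $c(\alpha,\gamma)=0$, then $\gamma=1$.
\end{lemma}

{\em Proof.} The two derivations $q\,\partial/\partial q$ and $t\,\partial/\partial t$ extend uniquely to $K$. Their common kernel is $\overline\Q$.

By (L3) we can write $\rho(\alpha)=PAP^{-1}$ and $\rho(\gamma)=PGP^{-1}$, where $A$ and $G$ are diagonal, with entries $a_i$ and $g_i$ in $K$. With $\theta=P^{-1}\partial P$ we have
\[
P^{-1}\big(\partial\rho(\gamma)\,\rho(\gamma)^{-1}\big)P=\partial G\,G^{-1}+\theta-G\theta G^{-1}.
\]
The diagonal of $\theta-G\theta G^{-1}$ is zero. Therefore
\begin{equation}\label{eigen}
c(\alpha,\gamma)=\sum_{k=0}^Nx^k\sum_{i=1}^N a_i^k\,\frac{\partial g_i}{g_i}.
\end{equation}
Let $\gamma^r=\alpha^{b}\Delta^{2b'}$ with $r>0$. Then $g_i^r=a_i^{b}\kappa^{b'}$, and so
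\[
\frac{\partial g_i}{g_i}=\frac br\,\frac{\partial a_i}{a_i}+\frac{b'}r\,\frac{\partial\kappa}{\kappa}.
\]
Thus $\partial g_i/g_i$ depends only on $a_i$, and terms of (\ref{eigen}) with equal $a_i$ cannot cancel. There are at most $N$ distinct values $a_i$. If (\ref{eigen}) vanishes, then the Vandermonde determinant of these values shows that $\partial g_i=0$ for all $i$.

So all $g_i$ are algebraic numbers, and the characteristic polynomial of $\rho(\gamma)$ does not depend on $q$ and $t$. By (L1) it is the characteristic polynomial of a permutation matrix. Hence the $g_i$ are roots of unity, and the diagonalizable matrix $\rho(\gamma)$ has finite order. Since $\rho$ is faithful and $B_m$ is torsion free, $\gamma=1$. $\Box$\vspace{0.3cm}

The definition of $C$ does not refer to the reduction system. The next lemma shows that the sets $S(a,m,s)$ nevertheless find all pieces.

\begin{lemma}\label{blocks}
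Let $\hat\beta$ be a knot. Then every piece $v$ has a transversal of the form $S(a,m,s)$, and $\beta_v$ permutes the holes of $v$ in a single cycle.
\end{lemma}

{\em Proof.} We identify the punctures with $\Z/n$ in such a way that $\pi$ is the translation by $1$. Let $X$ be the set of punctures inside a curve of $\mathcal R$. Each translate of $X$ is also the set of punctures inside a curve of $\mathcal R$, and it has the same size. So it is equal to $X$ or disjoint from $X$. It follows that $X$ is a coset of a subgroup of $\Z/n$.

The punctures inside the outer boundary of $v$ therefore form a coset $s+a\Z/n$, with $a\mid n$. The first return to $v$ is given by $\beta^a$. It is transitive on these punctures, and hence on the holes of $v$. The holes are then the cosets of a subgroup $am\Z/n$ with $am\mid n$ and $m=m_v$. The punctures $s,s+a,\dots,s+(m-1)a$ represent them. $\Box$

\begin{theorem}\label{complete}
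For every closed braid $\hat\beta$ which is a knot, the homomorphism
\[
C:\pi_1(M(\hat\beta))=Z(\beta)\longrightarrow R[u,x,y,z]
\]
is injective. Thus two paths in $M_n$ with the same end points are homotopic relative to their end points if and only if $C$ takes the same value on them.
\end{theorem}

{\em Proof.} Let $\gamma\in Z(\beta)$ and $C(\beta,\gamma)=0$. The permutation of $\gamma$ commutes with the $n$-cycle $\pi$, so it is a power of $\pi$. Hence $\gamma^n$ is pure. We have $C(\beta,\gamma^n)=nC(\beta,\gamma)=0$, and $B_n$ is torsion free. We may therefore assume that $\gamma$ is pure. Put $\alpha=\beta^n$.

Let $S=S(a,m,s)$. Then $\beta(S)=S(a,m,\pi(s))$. Since $\alpha$ and $\gamma$ are pure and commute with $\beta$, the pair $(\alpha_{\beta(S)},\gamma_{\beta(S)})$ is the conjugate of the commuting pair $(\alpha_S,\gamma_S)$ by $\beta_S$. Formula (\ref{eigen}) holds for every commuting pair, and it shows that $c$ takes the same value on these two pairs. So the $n$ summands with given $a$ and $m$ are equal, and
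\begin{equation}\label{coefficient}
\text{the coefficient of $y^az^m$ in $C(\beta,\gamma)$ is } n\,c(\alpha_S,\gamma_S).
\end{equation}

By Lemma \ref{blocks}, each piece $v$ has a transversal $S_v$ with $c(\alpha_{S_v},\gamma_{S_v})=0$, and $(*)$ holds for $v$. Lemma \ref{key} gives $\gamma_{S_v}=1$ for all $v$. By Lemma \ref{product}, $\gamma=1$. $\Box$

\subsection{Cohomology classes of all degrees}

\begin{theorem}\label{cohomology}
Let $\hat\beta$ be a closed $n$-braid with $\ell$ crossings which is a knot. Then every class in $H^*(M(\hat\beta);\Q)$ is the restriction of a class of finite type on $M_n$. The ring $H^*(M(\hat\beta);\Q)$ is generated by one-cocycles of order $O(n^4\ell)$, with an absolute implied constant.
\end{theorem}

{\em Proof.} The group $Z(\beta)$ is abelian by Theorem \ref{complete}. It is finitely generated by Lemma \ref{product}, and it is torsion free. So $M(\hat\beta)$ has the homotopy type of a torus. Its cohomology is generated by any family of homomorphisms $Z(\beta)\to\Z$ with trivial common kernel. By Proposition \ref{basic}, it remains to show that the Taylor coefficients of $C$ of degree $O(n^4\ell)$ form such a family.

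As before, we may consider only pure elements $\gamma\in Z(\beta)$. Let $S$ be a transversal from Lemma \ref{blocks}, and let $\alpha=\beta^n$. By $(*)$, the polynomial $c(\alpha_S,\gamma_S)$ is a rational linear combination of $c(\alpha_S,\alpha_S)$ and $c(\alpha_S,\Delta^2)$. The braid $\alpha_S$ has at most $n\ell$ crossings, and $N\le n^2$. By (L1), the exponents of $q$ and $t$ in $c(\alpha_S,\gamma_S)$ lie in an interval $[-E,E]$, where $E=O(n^4\ell)$ does not depend on $\gamma$.

After multiplication by $(qt)^E$ we get a polynomial of total degree at most $4E$ in $q$ and $t$. If it is not zero, then it vanishes to order at most $4E$ at $q=t=1$. So, if all Taylor coefficients of $C(\beta,\gamma)$ of degree at most $4E$ vanish, then (\ref{coefficient}) gives $c(\alpha_S,\gamma_S)=0$ for all these transversals. As in the proof of Theorem \ref{complete}, $\gamma=1$. $\Box$

\begin{corollary}
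The classes of finite type detect every non-zero element of $H_*(M_n;\Q)$ if and only if they detect every non-zero element of $H_0(M_n;\Q)$.
\end{corollary}

{\em Proof.} A non-zero homology class is supported on finitely many components. Theorem \ref{cohomology} gives a class of finite type which detects its part in one of them. If the statement holds in degree zero, then there is a finite type invariant which is $1$ on this component and $0$ on the other ones in the support. We take the product. $\Box$

\begin{theorem}\label{links}
For every $\beta\in B_n$, every class in $H^*(\tilde M(\hat\beta);\Q)$ is the restriction of a class of finite type on $\tilde M_n$.
\end{theorem}

{\em Proof.} We use two kinds of one-cocycles on $\tilde M_n$. The first kind are the linking numbers of two strands of the pure braid $\gamma$, which have order one. The second kind are the Taylor coefficients of $c((\beta^{n!})_S,\gamma_S)$, for all sets $S$ with at least two elements. They are cocycles of finite order by the proof of Proposition \ref{basic}. By Lemma \ref{product} and the K\"unneth formula, it is enough to show that these cocycles give generators of each ring $H^*(Z_v;\Q)$.

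In case (A) we have $Z_v\cong\Z^2$. By $(*)$ and Lemma \ref{key}, the cocycles of the second kind with $S=S_v$ have trivial common kernel on $Z_v$. So they generate its cohomology.

In case (B), the group $Z_v$ is the fundamental group of the complement of a hyperplane arrangement. This complement is aspherical, since forgetting the coordinates one at a time gives fibrations with punctured planes as fibres. By Brieskorn's theorem \cite{Br}, its cohomology is generated by the logarithmic forms of the hyperplanes. These are $d\log(z_i-\zeta z_j)$ with $\zeta^r=1$, together with $d\log z_i=d\log(z_i-\zeta z_i)$, $\zeta\ne1$, if $r>1$. Each of them measures the winding of the difference of two points of the symmetric configuration. So each of them is a multiple of a cocycle of the first kind. $\Box$\vspace{0.3cm}

The order in Theorem \ref{cohomology} has to depend on the braid.

\begin{proposition}\label{unbounded}
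For all $n\ge3$ and $d\ge1$ there is a loop in $M_n$ which is not zero in $H_1(M_n;\Q)$, and on which all one-cocycles of order at most $d$ vanish.
\end{proposition}

{\em Proof.} Let $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\delta^n=\Delta^2$. Let $L=\bigoplus L_k$ be the rational graded Lie algebra of the lower central series of $P_n$. It contains a free Lie algebra of rank two generated in degree one \cite{Ko}. Hence $\bigoplus_{k>d}L_k$ is not solvable.

By Kreknin's theorem \cite{Kre}, a Lie algebra is solvable if it has an automorphism of finite order without non-zero fixed vectors. So conjugation by $\delta$ fixes a non-zero vector in some $L_k$ with $k>d$. A multiple of this vector is the class $[p]$ of an element $p$ of the $k$-th term of the lower central series.

Put $\beta=\delta p$. The braid $\gamma=\Delta^{-2}\beta^n$ is a product of $n$ conjugates of $p$ by powers of $\delta$. Its class in $L_k$ is $n[p]\ne0$. So $\gamma$ is a non-trivial element of the free abelian group $Z(\beta)$.

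Let $f$ be a one-cocycle of order at most $d$. The function
\[
b\longmapsto nf(b,b)-f(b,\Delta^2)
\]
has order at most $d$, and it vanishes for $b=\delta$. Such a function does not change when $b$ is multiplied by $p$, because $p-1$ lies in the $(d+1)$-st power of the augmentation ideal of $P_n$ (compare \cite{St}). Its value for $b=\beta$ is $f(\beta,\gamma)$, which is therefore zero. $\Box$

\subsection{A cocycle supported on triple crossings}

Fiedler's cocycles are weighted counts of Reidemeister III moves. Every such cocycle vanishes on $hat$, because this loop does not change the diagram. We show that, rationally, nothing else has to be lost.

Let $C'$ be a copy of $C$ written in a second set of variables, and put
\[
\Gamma(\beta,\gamma)=C(\beta,\gamma)\,C'(\beta,\beta)-C(\beta,\beta)\,C'(\beta,\gamma).
\]
The value $C(\beta,\beta)=C(hat)$ is constant on each component. Hence $\Gamma$ is a one-cocycle. It can be computed in polynomial time, and its Taylor coefficients are of finite type.

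\begin{theorem}\label{triple}
The cocycle $\Gamma$ is cohomologous to a weighted count of Reidemeister III moves. It vanishes on a loop if and only if this loop is a rational multiple of $hat$ in $H_1(M(\hat\beta);\Q)$. In particular, $\Gamma(rot)=0$ if and only if $\beta$ is periodic, i.e.\ if and only if $\hat\beta$ is a torus knot in $V$.
\end{theorem}

{\em Proof.} We have $C(\beta,\beta)\ne0$ by Theorem \ref{complete}. The two sets of variables are independent. So $\Gamma(\beta,\gamma)=0$ if and only if $C(\beta,\gamma)$ is a rational multiple of $C(\beta,\beta)$. For $\gamma\in Z(\beta)$, Theorem \ref{complete} shows that this is equivalent to a relation $\gamma^a=\beta^b$ with $a\ne0$. For $\gamma=\Delta^2$ such a relation says that $\beta$ is periodic.

A generic path in $M_n$ consists of steps of four kinds:
\begin{itemize}
\item[(i)] a crossing passes through $D_0$;
\item[(ii)] two distant crossings exchange their order;
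\item[(iii)] a Reidemeister II move;
\item[(iv)] a Reidemeister III move.
\end{itemize}
Let $G$ be the right-angled Artin group with generators $\sigma_i$ and the relations $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. The steps (i)--(iii) generate conjugacy in $G$. A closed sequence of such steps, starting from a word $w$, spells an element $g\in G$ which commutes with $w$.

Since the closure of $w$ is a knot, every word for a conjugate of $w$ contains all generators. The graph of non-commuting pairs of generators is connected. By Servatius' centralizer theorem \cite{Se}, the centralizer of such an element of $G$ is cyclic. So $g^a=w^b$ with $a\ne0$, and $\Gamma$ vanishes on the closed sequence.

Choose a base word in each of these conjugacy classes of $G$. Let $\phi(w)$ be the value of $\Gamma$ on a sequence of steps (i)--(iii) from the base word to $w$. We have just shown that $\phi$ is well defined. The difference of $\Gamma$ and the coboundary of $\phi$ vanishes on all steps (i)--(iii). On a Reidemeister III move $w\to w'$ its value is $\phi(w)-\phi(w')$. A step (i) or (ii) applied to both words changes $\phi(w)$ and $\phi(w')$ by the same amount. So this weight depends only on the diagram with the triple crossing and on the direction of the move. $\Box$

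\begin{corollary}
Let $\hat\beta$ be a knot, and let $\beta$ be irreducible. Then $\beta$ is pseudo-Anosov if and only if $\Gamma(rot)\neq0$.
\end{corollary}

\begin{remark}
Irreducibility is automatic if $n$ is prime, by the first paragraph of the proof of Lemma \ref{blocks}. Hatcher has shown that $rot$ and $hat$ are dependent in rational homology exactly for torus knots \cite[Proposition 3]{F}. What Theorem \ref{triple} adds is that cocycles of finite type always see their independence.
\end{remark}

\section{Entropy and volume}

Let $n\ge3$. We denote by $h(\beta)$ the entropy of $\beta$. It is the largest growth rate on a pseudo-Anosov piece, or $0$ if there is no such piece. We denote by $\vol(\beta)$ the total volume of the hyperbolic pieces of $V\setminus\hat\beta$, which is a fixed multiple of the simplicial volume.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\rho(\beta)$. We put
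\[
\mu(\beta)=\int_{|q|=|t|=1}\ \sum_i\log^+|\lambda_i|,
\]
with respect to the normalized Haar measure. By Jensen's formula, this is the logarithmic Mahler measure of $\det(x-\rho(\beta))$. Next, we extend the order at $t=0$ and the degree in $t$ from $\Q(q,t)$ to $K$, and we put
\[
w_-(\beta)=\min_i\operatorname{ord}\lambda_i,\qquad w_+(\beta)=\max_i\deg\lambda_i .
\]
These two numbers are read off from the slopes of the Newton polygon of $\det(x-\rho(\beta))$ in the variables $x$ and $t$. Each of $h$, $\vol$, $\mu$ and $w_\pm$ is multiplied by $j$ when $\beta$ is replaced by $\beta^j$, $j>0$.

\begin{theorem}\label{geometry}
Let $\hat\beta$ be a knot. The polynomial $C(rot)$ determines $\mu(\beta)$ and $w_\pm(\beta)$. It determines $\hat\beta$ up to finitely many possibilities. There are positive constants $c_n$ and $c_n'$, depending only on $n$, such that
\[
c_n\,\mu(\beta)\ \le\ \vol(\beta)\ \le\ 3\pi(n-1)\,h(\beta)\ \le\ c_n'\,\big(w_+(\beta)-w_-(\beta)\big).
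\]
\end{theorem}

For the lower bound we use that the Mahler measure stays bounded under twisting. This phenomenon was found by Silver and Williams for the Alexander polynomial \cite{SW}, and by Champanerkar and Kofman for the Jones polynomial \cite{CK}. For a braid $g$, let
\[
\nu(g)=\int_{|q|=|t|=1}\log^+\|\rho(g)\|,
\]
where we take the operator norm. Then $\nu(gg')\le\nu(g)+\nu(g')$ and $\mu(g)\le N\nu(g)$.

\begin{lemma}\label{twist}
If $T\in B_n$ is a Dehn twist, then $\nu(T^j)$ is bounded for $j\in\Z$.
\end{lemma}

{\em Proof.} The twist $T$ is conjugate to the full twist of a standard subgroup $B_k\subset B_n$. By the formulas for $\rho$, the vectors $x_{ij}$ with $j\le k$ span the Lawrence--Krammer representation of $B_k$. The quotient is a sum of $n-k$ unreduced Burau representations and of trivial representations. So the eigenvalues of $\rho(T)$ are among $q^{2k}t^2$, $q^k$ and $1$.

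By (L3), $\rho(T^j)=\sum_\lambda\lambda^j\Pi_\lambda$, where the projections $\Pi_\lambda$ have entries in $\Q(q,t)$. Hence $\|\rho(T^j)\|\le\sum_\lambda\|\Pi_\lambda\|$ almost everywhere on the torus $|q|=|t|=1$. The logarithm of the modulus of a non-zero rational function is integrable on this torus. $\Box$\vspace{0.3cm}

{\em Proof of Theorem \ref{geometry}.} The coefficient of $yz^n$ in $C(rot)$ is
\[
n\,(2n+2u)\sum_{k=0}^Nx^k\,\tr\rho(\beta^n)^k .
\]
By Newton's identities it determines the characteristic polynomial of $\rho(\beta^n)$, and hence $\mu(\beta)$ and $w_\pm(\beta)$.\vspace{0.2cm}

{\em Finiteness.} By (L3), $\rho(\beta^j)=\sum_\lambda\lambda^j\Pi_\lambda$, with fixed matrices $\Pi_\lambda$ over $K$. So the largest degree in $t$ of an entry of $\rho(\beta^j)$ is at most $jw_++O(1)$. It is at least $jw_+$, because the degree of an eigenvalue cannot exceed the degrees of all entries. The same argument applies to the order at $t=0$. By (L4),
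\begin{equation}\label{stable}
\sup(\beta^j)=jw_++O(1),\qquad \inf(\beta^j)=jw_-+O(1).
\end{equation}
Moreover, every conjugate of $\beta^j$ has supremum at least $jw_+$ and infimum at most $jw_-$. So (\ref{stable}) also holds for the best values $\sup_s$ and $\inf_s$ in the conjugacy class. S.~J.~Lee \cite{Le} has shown that
\[
|{\inf}_s(\beta^j)-j\,{\inf}_s(\beta)|<j,
\]
and the same holds for $\sup_s$ by passing to inverses. Hence $\inf_s\beta\ge w_--1$ and $\sup_s\beta\le w_++1$. A super summit conjugate of $\beta$ attains both values, and there are only finitely many braids within these bounds.\vspace{0.2cm}

In the proof of the three inequalities we replace $\beta$ by a pure power.\vspace{0.2cm}

{\em The right inequality.} By (\ref{stable}), $\beta^j$ is a power of $\Delta^2$ times a product of $j(w_+-w_-)+O(1)$ permutation braids. On the fundamental group of the punctured disc, $\Delta^2$ acts by an inner automorphism. Each permutation braid multiplies word lengths by at most a constant which depends only on $n$. Since $h(\beta)$ is the largest exponential growth rate of the length of a conjugacy class, the inequality follows.\vspace{0.2cm}

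{\em The middle inequality.} Kojima and McShane \cite{KM} have shown that a pseudo-Anosov map of a surface $F$ satisfies $\vol\le3\pi|\chi(F)|\,h$. We sum over the pieces. Their Euler characteristics add up to $1-n$.\vspace{0.2cm}

{\em The left inequality.} Let $\mathcal P$ be the pants graph of the punctured disc. It is connected, and $B_n$ acts on it with finitely many orbits of vertices and of edges. Choose representatives $Q_1,\dots,Q_r$ of the orbits of vertices. Then there is a finite set $\mathcal F\subset B_n$ with the following property. If the distance from $Q_1$ to $gQ_1$ is $L$, then
\[
g=s_0f_1s_1\cdots f_Ls_L,
\]
where $f_i\in\mathcal F$ and each $s_i$ fixes one of the $Q_k$. Indeed, we follow a path of length $L$ and move its edges, one after the other, to the representatives of their orbits.

The stabilizer of $Q_k$ is a finite extension of the abelian group generated by the twists along the $n-2$ curves of $Q_k$ and along $\partial D^2$. By Lemma \ref{twist}, $\nu$ is bounded on it. So there is a constant $A_n$ with $\mu(g)\le A_n(L+1)$. We apply this to $g=\beta^j$, divide by $j$ and let $j$ go to infinity. We obtain
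\[
\mu(\beta)\le A_n\,\tau(\beta),
\]
where $\tau(\beta)$ is the stable translation length of $\beta$ in $\mathcal P$.

We may compute $\tau(\beta)$ from any vertex, and we choose a pants decomposition which contains $\mathcal R$. It is fixed by the twists along $\mathcal R$. On a periodic piece the pure braid $\beta$ is trivial up to boundary twists. Elementary moves in different pieces can be done one after the other. So $\tau(\beta)$ is at most the sum of the stable translation lengths of the pseudo-Anosov braids $\beta_v$ in the pants graphs of their pieces.

Brock has shown that the pants graph is equivariantly quasi-isometric to Teichm\"uller space with the Weil--Petersson metric \cite{B1}. He has also shown that the Weil--Petersson translation distance of a pseudo-Anosov map is at most a constant times the volume of its mapping torus \cite{B2}. The constants depend only on the surface, and only finitely many surfaces occur as pieces for given $n$. Hence $\tau(\beta)\le A_n'\vol(\beta)$. $\Box$

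\begin{example}
Let $\beta=\sigma_1\sigma_2^{-1}\in B_3$. For $q=-1$ and $t=1$ we find, in the basis $x_{12},x_{13},x_{23}$,
\[
\rho(\beta)=\begin{pmatrix}2&3&0\\2&4&1\\3&6&2\end{pmatrix}.
\]
The trace is $8$. So on a neighborhood of this point of the torus some eigenvalue has modulus greater than $2$. Hence $\mu(\beta)>0$. Along the knots obtained from the powers $\beta^j$ with $j$ prime to $3$, all four terms in Theorem \ref{geometry} grow linearly in $j$.
\end{example}

\end{document}
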